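\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title[Nonexistence of global classical solutions]
{Nonexistence of global classical solutions to 1D compressible
Navier-Stokes equations with degenerate viscosity and gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We study a viscous gas with pressure $\rho^\gamma$ and
viscosity $\rho^\alpha$ in a closed vertical tube that is longer than the
hydrostatic column of the gas. We decide the question of global regularity for all
$\alpha>0$, all $\gamma>1$ and all smooth initial data with positive density. If
$\alpha\le1$, every classical solution is global. If $\alpha>1$, no classical solution
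is global: each one forms a vacuum in finite time. The main difficulty is the range
$\alpha>\gamma$, which we treat by a De Giorgi iteration on Euler entropies truncated
in the density.

\section{Introduction and Main Results}

We are concerned with the isentropic compressible Navier-Stokes equations
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x+[p(\rho)]_x=[\mu(\rho)u_x]_x+g\rho,
\end{array}\right.\qquad 0<x<L,\quad t>0.
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, $x$ is the depth below the lid of the
tube, and $g>0$ is the constant gravity. The pressure and the viscosity are
\begin{equation}\label{laws}
p(\rho)=\rho^\gamma,\quad\gamma>1,\qquad\mu(\rho)=\rho^\alpha,\quad\alpha>0.
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{ibc}
u(0,t)=u(L,t)=0,\qquad(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
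Viscosities of the form \eqref{laws} arise from kinetic theory when the temperature is
expressed through the density along an isentrope, see Liu-Xin-Yang \cite{LXY}. For
example, the Coulomb law $\mu\sim(\text{temperature})^{5/2}$ for a monatomic gas gives
$\alpha=\gamma=5/3$.

When the viscosity is bounded below, large one-dimensional flows do not create vacuum,
see Kazhikhov-Shelukhin \cite{KS} and Hoff-Smoller \cite{HS}. Large classical solutions
for viscosities such as $1+\rho^\alpha$ were studied by Ding-Wen-Zhu \cite{DWZ} on an
interval and by Jiu-Li-Ye \cite{JLY} on the line. L\"u-Wang-Wu \cite{LWW} allowed large
external forces. For the degenerate law \eqref{laws} on the line, global regularity was
proved by Mellet-Vasseur \cite{MV} for $\alpha<1/2$, by Haspot \cite{H} for
$1/2<\alpha\le1$, and by Burtea-Haspot \cite{BH} for $1/2<\alpha\le\gamma$. See
Constantin-Drivas-Nguyen-Pasqualotto \cite{CDNP} for the periodic problem with forcing.
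Without force, Li-Li-Xin \cite{LLX} showed that vacuum in a weak solution even
disappears in finite time.

The known singularities are of two kinds. The theorems of Xin \cite{X} and Xin-Yan
\cite{XY} apply to whole classes of data, but the data must already contain vacuum. When
the initial density is positive, singularities have been obtained from specially prepared
data, such as the three-dimensional implosions of Merle-Rapha\"el-Rodnianski-Szeftel
\cite{MRRS}. The work closest to ours is that of Huang-Li \cite{HL} on unforced radial
flows in a three-dimensional ball, with $1<\alpha<11.7$ and
$2\alpha-1\le\gamma<3\alpha-1$. They prove global existence under a sign condition at the
wall, and they construct a family of data for which vacuum forms at the wall. They also
identify the role of $\alpha>1$: a layer in which $\rho^\alpha$ is proportional to the
mass coordinate then has finite thickness.

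We prove that under gravity the breakdown is unavoidable. It requires no initial vacuum,
no preparation of the data, and no relation between $\alpha$ and $\gamma$. To our
knowledge this is the first theorem for \eqref{ns} in which all solutions of a given mass
with positive density break down. It also appears to give the first singularity from
smooth positive data for the laws \eqref{laws} with $\alpha>\gamma$ in one dimension.

Fix $0<\sigma<1$. A \emph{classical solution} on $[0,T)$ is a solution with $\rho>0$ such
that $\rho,\rho_x,u,u_x,u_{xx},u_t\in C^{\sigma,\sigma/2}([0,L]\times[0,T'])$ for all
$T'<T$. Denote the mass and the height of the hydrostatic column by
\[
M=\int_0^L\rho_0\,dx,\qquad
H=\int_0^M(gy)^{-1/\gamma}dy=\frac{\gamma}{\gamma-1}\,g^{-1/\gamma}M^{1-1/\gamma}.
\]
Our main result is the following.

\begin{Theorem}\label{main}
Let $\gamma>1$, $\alpha>0$ and $g>0$. Suppose that
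\begin{equation}\label{data}
\rho_0,u_0\in C^{2+\sigma}([0,L]),\qquad\min\rho_0>0,
\end{equation}
and that the compatibility conditions
\begin{equation}\label{comp}
u_0=0,\qquad(\rho_0^\alpha u_{0x}-\rho_0^\gamma)_x+g\rho_0=0\qquad\text{at }x=0,L
\end{equation}
hold. Let $[0,T^*)$ be the maximal interval of existence of the classical solution to
\eqref{ns}--\eqref{ibc}. Then $\rho$ is bounded on $[0,L]\times[0,T^*)$, and:
\begin{enumerate}
\item If $\alpha\le1$, then $T^*=\infty$.
\item If $\alpha>1$ and $L>H$, then $T^*<\infty$. As $t\to T^*$ the density, as a function
of the mass coordinate, converges uniformly to a continuous function that has a zero. If
in addition $\alpha\le\gamma$, zeros can occur only at the ends of the tube.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The constant $H$ is sharp. If $L<H$, there is a stationary solution of mass $M$ with
positive density, and it is a global classical solution. For given $L$ and $g$, the
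condition $L>H$ holds whenever the mass is small enough. Hence for all $L,g>0$ and
$\gamma>1$, problem \eqref{ns}--\eqref{ibc} is globally solvable for all data if and only
if $\alpha\le1$. If $\alpha\le1$ and $L>H$, vacuum appears only in the limit
$t\to\infty$, see Lemma \ref{large}.
\end{Remark}

\begin{Remark}
We do not treat the borderline case $L=H$. For $\alpha>\gamma$ we do not locate the first
vacuum point. The proof uses both the lid and the gravity, so it does not decide the
unforced Cauchy problem with $\alpha>\gamma$.
\end{Remark}

The proof of (2) is by contradiction. In a global solution, a vanishing amount of mass
would have to fill a gap of length $L-H$ below the lid. For $\alpha\le\gamma$ we show that
the effective velocity of Bresch-Desjardins \cite{BD} becomes positive in the gap. We then
slide a barrier made from the profile used in \cite{HL}. For $\alpha<\gamma$ the
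positivity comes from the Oleinik-type estimate of \cite{BH}.

For $\alpha>\gamma$ this estimate is not available, nor is the usual maximum principle for
the velocity. The pressure dominates the viscosity near vacuum, and the gas there is almost
inviscid. We use the weak entropies of the Euler equations, due to Lions-Perthame-Tadmor
\cite{LPT} and applied to Navier-Stokes flows by Chen-Perthame \cite{CP}. We place them in
an iteration of De Giorgi type \cite{DG}. The new point is to truncate the entropy at a
density that decreases along the iteration. Below this density the errors are small because
the sound speed is small. Above it, a level set of small mass can exist only for a short
time, because it dissipates strongly. The iteration shows that the gas at the lid must
fall, which contradicts the boundary condition.

Section 2 contains the a priori estimates. Theorem \ref{main} is proved in Section 3.

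\section{A priori estimates}

In this section $(\rho,u)$ is a classical solution on $[0,T)$, $T\le\infty$, with data
satisfying \eqref{data}. The letters $C$ and $c_0$ denote positive constants that do not
depend on $t$ or $T$.

We work in the mass coordinate $y=\int_0^x\rho\,dx'\in[0,M]$. We write $\int f$ for
$\int_0^Mf\,dy$ and $[f]$ for $f|_{y=M}-f|_{y=0}$. Let
\[
v=\frac1\rho,\qquad X(y,t)=\int_0^yv\,dy',\qquad\nu=\rho^{1+\alpha},\qquad
m=\frac{\rho^\alpha}{\alpha},\qquad\beta=\frac{dp}{dm}=\gamma\rho^{\gamma-\alpha}.
\]
Thus $X$ is the position of the particle $y$, with $X(0,t)=0$ and $X(M,t)=L$. The
equations become
\begin{equation}\label{lag}
X_t=u,\qquad v_t=u_y,\qquad m_t=-\nu u_y,\qquad u_t+p_y=(\nu u_y)_y+g .
\end{equation}
Put $z=m_y=-\nu v_y$, and let $w=u+z$ be the effective velocity. Then $p_y=\beta z$ and
\begin{equation}\label{w}
w_t=g-p_y=g-\beta(w-u).
\end{equation}
This is a linear ordinary differential equation for $w$ whose coefficients and initial
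value are $C^1$ in $y$. Hence $w_y$, $w_{yt}$ and $m_{yy}$ are continuous.

\subsection{Uniform upper bound of the density}

We begin with the energy.

\begin{Lemma}\label{energy}
We have $\displaystyle\sup_{t<T}\int u^2+\int_0^T\!\!\int\nu u_y^2\,dt\le C$.
\end{Lemma}

\begin{proof}
Multiplying the last equation in \eqref{lag} by $u$ gives
\begin{equation}\label{en}
\frac d{dt}\int\Big(\frac{u^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}-gX\Big)+\int\nu u_y^2=0 .
\end{equation}
Since $0\le X\le L$, the lemma follows.
\end{proof}

As in \cite{KS,JLY}, the density is bounded by integrating the momentum in space.

\begin{Lemma}\label{upper}
There is a constant $\bar\rho$, independent of $T$, such that $\rho\le\bar\rho$.
\end{Lemma}

\begin{proof}
Let $d(y,y',t)=\int_{y'}^yw\,dy''$. By Lemma \ref{energy} and \eqref{w},
\begin{equation}\label{d}
|d-m(y)+m(y')|\le C_0|y-y'|^{1/2},\qquad d_t=g(y-y')-p(y)+p(y').
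\end{equation}
Since $\int v=L$, we have $\min_y\rho\le M/L$. Suppose that $\max_{y,y'}d$ reaches a value
$K>\max d|_{t=0}$ for the first time at $(y,y',t)$. Then $d_t\ge0$ there. The point $y'$
minimizes $d(\cdot,0,t)$, so $m(y')\le\min m+C\le C$. Also $m(y)\ge K-C$. For large $K$,
\eqref{d} then gives $d_t<0$, a contradiction. As $d$ is antisymmetric, we obtain
\begin{equation}\label{dbd}
|d|\le C .
\end{equation}
Therefore $\max m\le\min m+C\le C$.
\end{proof}

\subsection{Large time behavior of a global solution}

\begin{Lemma}\label{large}
Let $T=\infty$. As $t\to\infty$,
\begin{gather}
\sup_{t\le t'\le t+\tau}\|\rho(t')-\rho(t)\|_{L^\infty}\to0\quad\text{for every }\tau>0,
\label{slow}\\
p(y,t)-p(0,t)\to gy\quad\text{uniformly on }[0,M].\label{hydro}
\end{gather}
If $\ell:=L-H>0$, then also
\begin{equation}\label{gap}
\liminf_{t\to\infty}X(\delta,t)\ge\ell\quad\text{for every }\delta\in(0,M],\qquad
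\lim_{t\to\infty}\rho(0,t)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\eps>0$. The pressure is a strictly increasing continuous function of $m$, and $m$ is
bounded. So there is $\omega>0$ such that $m(y)-m(y')\ge\eps$ implies
$p(y)-p(y')\ge\omega$. Choose $\delta\in(0,M)$ with $C_0\delta^{1/2}\le\eps$ and
$g\delta\le\omega/2$. If $|y-y'|\le\delta$, then \eqref{d} shows that $d_t\le-\omega/2$
whenever $d\ge2\eps$. By \eqref{dbd}, $d\le2\eps$ for $t\ge C/\omega$. Thus
\[
|m(y,t)-m(y',t)|\le3\eps\qquad\text{if }|y-y'|\le\delta,\quad t\ge C/\omega .
\]
For such $t$ and $t'\in[t,t+\tau]$, it follows that
\[
\|m(t')-m(t)\|_{L^\infty}\le6\eps+\delta^{-1/2}\|m(t')-m(t)\|_{L^2}
\le6\eps+\Big(\frac\tau\delta\int_t^\infty\!\!\int m_t^2\,dt\Big)^{1/2}.
\]
Since $m_t^2\le C\nu u_y^2$, Lemma \ref{energy} gives \eqref{slow}.

Next, average the equation for $d(y,0,\cdot)$ over $[t,t+\tau]$. By \eqref{dbd} and
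\eqref{slow},
\[
\limsup_{t\to\infty}\ \sup_y|gy-p(y,t)+p(0,t)|\le C/\tau .
\]
Letting $\tau\to\infty$ proves \eqref{hydro}.

By \eqref{hydro}, $\limsup_{t\to\infty}\int_\delta^Mv\,dy\le\int_\delta^M(gy)^{-1/\gamma}dy\le H$.
This is the first assertion of \eqref{gap}. It implies
$\min_{[0,\delta]}\rho\le2\delta/\ell$ for large $t$. By \eqref{hydro} again,
$\limsup\rho(0,t)\le2\delta/\ell$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Pointwise estimates of the effective velocity}

\begin{Lemma}\label{max}
Let $T<\infty$, and suppose that $\beta$ is bounded on $[0,M]\times[0,T)$. Then $u$, $w$
and $z$ are bounded there. This applies in particular when $\alpha\le\gamma$.
\end{Lemma}

\begin{proof}
Let $n(t)=\max\{\|u\|_{L^\infty},\|w\|_{L^\infty}\}$. Both $w_t$ and $u_t-(\nu u_y)_y$ are
equal to $g-\beta(w-u)$. The maximum principle gives
$n(t)\le n(0)+\int_0^t(g+Cn)\,dt'$, and Gronwall's inequality applies.
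\end{proof}

Inequality \eqref{ole} below is the estimate of Burtea-Haspot \cite{BH} in mass
coordinates. Part (1) is the one-dimensional counterpart of the interior bound in
\cite{HL}.

\begin{Lemma}\label{oleinik}
(1) If $\alpha\le\gamma$, then $m(y,t)\ge c_0e^{-Ct}y(M-y)$.

(2) If $\alpha<\gamma$ and $T=\infty$, there are $\delta,c_0>0$ such that $w(y,t)\ge c_0$
for $0\le y\le\delta$ and all large $t$.
\end{Lemma}

\begin{proof}
For $\alpha\le\gamma$, the coefficient $\beta$ is a nondecreasing function of $m$. Hence
$\beta_yz\ge0$ and $\beta\le\Lambda:=\gamma\bar\rho^{\gamma-\alpha}$. Let
$f(v)=\int_{1/\bar\rho}^v\gamma\xi^{\alpha-\gamma}d\xi$, so that $0\le f(v)\le\Lambda v$
and $f(v)_t=\beta u_y$. Differentiating \eqref{w}, we get
\[
(w_y-f(v))_t=-\beta_yz-\beta w_y\le-\beta(w_y-f(v)).
\]
Consequently
\begin{equation}\label{ole}
w_y\le f(v)+C .
\end{equation}

(1) Let $\underline m=c_0e^{-Kt}y(M-y)$, where $c_0\le1$ is so small that
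$\underline m<m$ at $t=0$. A first point of contact lies in $0<y<M$. There $m_{yy}\ge-2$
and $m_t\le-Km$. On the other hand, \eqref{ole} gives
\[
m_t=-\nu(w_y-m_{yy})\ge-C\nu(1+v)\ge-Cm .
\]
So no contact occurs if $K$ is large.

(2) Now $f(v)/v\to0$ as $v\to\infty$. Since $\int v=L$, we can use \eqref{ole} to fix
$\delta\in(0,M/2)$ with
\begin{equation}\label{plus}
\int_0^{2\delta}(w_y)_+\,dy\le\frac g{2\Lambda}\qquad\text{for all }t .
\end{equation}
Consider
\[
W(t)=\int_\delta^{2\delta}w\,dy=m(2\delta,t)-m(\delta,t)+\frac d{dt}\int_\delta^{2\delta}X\,dy .
\]
By \eqref{hydro}, we have $W'(t)\to0$ and
$\liminf\,(m(2\delta,t)-m(\delta,t))\ge g\delta/\Lambda$. The average of the last term
over $[t,t+\tau]$ is at least $-\delta L/\tau$. Letting $t\to\infty$ and then
$\tau\to\infty$, we find $\liminf W\ge g\delta/\Lambda$. By \eqref{plus},
$w(y,t)\ge W(t)/\delta-g/(2\Lambda)$ for $y\le\delta$. This proves (2) with
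$c_0=g/(4\Lambda)$.
\end{proof}

\subsection{Entropy estimates for $\alpha\ge\gamma$}

In the rest of this section $\alpha\ge\gamma$. By Lemma \ref{upper},
\begin{equation}\label{coef}
\beta\ge c_0,\qquad\nu v^2=\rho^{\alpha-1}\le C .
\end{equation}
Given $\kappa\in\{-1,0,1\}$ and an affine function $\lambda(t)$, let
\[
s=\lambda-u-\kappa X,\qquad r=\lambda-w-\kappa X=s-z,\qquad b=\lambda'-g-\kappa u .
\]
Then
\begin{equation}\label{sr}
s_t=p_y-(\nu u_y)_y+b,\qquad r_t=\beta z+b,\qquad u_y=-s_y-\kappa v .
\end{equation}

We now define the truncated entropies. Let $\theta=(\gamma-1)/2$. Let
$c=\sqrt\gamma\rho^{1+\theta}$, so that $c^2=-dp/dv=\beta\nu$. For a number $\rho_*>0$, put
\[
h=\frac{\sqrt\gamma}{\theta}\min\{\rho,\rho_*\}^\theta,\qquad
h_*=\frac{\sqrt\gamma}{\theta}\rho_*^\theta .
\]
Let $\langle\cdot\rangle$ denote the average over $\zeta\in(-1,1)$ with weight
$(1-\zeta^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. For $G\in C^3(\mathbb R)$, define
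\begin{gather*}
\eta(s,\rho)=\langle G(s+h\zeta)\rangle,\qquad
\Gamma_j(s)=\sup_{|\xi|\le h_*}|G^{(j)}(s+\xi)|,\\
Q(s,\rho)=\int_0^\rho\eta_s(s,\xi)\,\gamma\xi^{\gamma-1}d\xi,\qquad
A(s,\rho)=\int_0^\rho\eta_s(s,\xi)\,\xi^{\alpha-1}d\xi .
\end{gather*}
We write $\eta_v$ for the derivative in $v=1/\rho$ at fixed $s$, with $\eta_v=0$ for
$\rho\ge\rho_*$. Finally, let $R=Q_s+\eta_v$.

\begin{Lemma}\label{ident}
We have
\begin{equation}\label{etab}
|v\eta_v|\le Ch_*^2\Gamma_2,\qquad|\eta_{sv}|\le h_*\sqrt{\beta\nu}\,\Gamma_3,\qquad
|R|\le C\,\Gamma_2\,\mathbf 1_{\{\rho\ge\rho_*\}} .
\end{equation}
Moreover,
\begin{equation}\label{I}
\begin{aligned}
&\frac d{dt}\Big(\int\eta-[A]\Big)+\int\eta_{ss}\nu s_y^2\\
&\qquad=[Q-\lambda'A_s]+\int b\eta_s
-\int\big(\kappa\nu v\eta_{ss}s_y+\kappa v\eta_v+\eta_{sv}zu_y+Rs_y\big),
\end{aligned}
\end{equation}
and
\begin{equation}\label{II}
\begin{aligned}
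&\frac d{dt}\Big(\int\big(G(r)-G(s)\big)+[G'(s)m]\Big)+\int\beta z\big(G'(s)-G'(r)\big)\\
&\qquad=\lambda'[G''(s)m]+\int b\big(G'(r)-G'(s)\big)+\int G''(s)\nu s_y(s_y+\kappa v).
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
Let $\rho<\rho_*$. Then $dh/dv=-c$, and so $\eta_v=-c\langle\zeta G'(s+h\zeta)\rangle$.
Since $\langle\zeta\rangle=0$ and $vc=\theta h$, the first two bounds in \eqref{etab}
follow. Integration by parts in $\zeta$ gives
\[
\langle\zeta G'(s+h\zeta)\rangle=\frac{\gamma-1}{\gamma+1}\,h\,
\langle(1-\zeta^2)G''(s+h\zeta)\rangle .
\]
Together with $-h\,dc/dv=\frac{\gamma+1}{\gamma-1}c^2$, this yields
$\eta_{vv}=c^2\eta_{ss}$. Hence $Q_s=\int_v^\infty\eta_{vv}\,dv'=-\eta_v$, that is, $R=0$.
For $\rho\ge\rho_*$ we have $|R|=|Q_s|\le p\,\Gamma_2$. This proves \eqref{etab}.

The functions $\eta$, $\eta_s$ and $Q$ are locally Lipschitz. Also $v_t=v_y=0$ almost
everywhere on $\{\rho=\rho_*\}$. Thus, almost everywhere,
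\begin{gather*}
\eta_t=\eta_s\big(p_y-(\nu u_y)_y+b\big)-\eta_v(s_y+\kappa v),\qquad
Q_y=\eta_sp_y+Q_ss_y,\\
-\eta_s(\nu u_y)_y=(\eta_sm_t)_y-\eta_{ss}\nu s_y(s_y+\kappa v)-\eta_{sv}zu_y .
\end{gather*}
At $y=0$ and $y=M$ we have $s_t=\lambda'$, so that $\eta_sm_t=A_t-\lambda'A_s$ there.
Integrating in $y$, we obtain \eqref{I}. Finally, \eqref{sr} gives
\[
\big(G(r)-G(s)\big)_t=(\beta z+b)\big(G'(r)-G'(s)\big)+G'(s)(\nu u_y)_y .
\]
The same integration by parts yields \eqref{II}.
\end{proof}

We first use these identities without truncation.

\begin{Lemma}\label{moments}
For every even integer $N\ge2$ there is $C_N$ such that, for all $t<T$,
\[
\int(u^N+z^N)(t)+\int_t^{\min\{t+1,T\}}\!\!\int\big(\beta z^N+u^{N-2}\nu u_y^2\big)\,dt'\le C_N .
\]
\end{Lemma}

\begin{proof}
Take $\lambda=0$, $\kappa=-1$, $\rho_*=2\bar\rho$ and $G(s)=s^N$. Then $s=X-u$,
$b=X-g-s$ and $R=0$. All the boundary terms in \eqref{I} and \eqref{II} are bounded
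functions of $t$. The constants in this proof may depend on $N$. Let
\[
P_N=\int s^{N-2}\nu s_y^2,\qquad Z_N=\int\beta z^2(|r|+|s|)^{N-2}\ge\int\beta z^N .
\]
Jensen's inequality gives $\eta\ge s^N$ and $\eta_{ss}\ge N(N-1)s^{N-2}$. By
\eqref{coef}, \eqref{etab} and Young's inequality,
\[
b\eta_s\le-\tfrac32s^N+C,\qquad
|\nu v\eta_{ss}s_y|+|v\eta_v|\le\tfrac14\eta_{ss}\nu s_y^2+C(1+s^{N-2}).
\]
If $N=2$, then $\eta_{sv}=0$. If $N\ge4$, then
\begin{align*}
|\eta_{sv}zu_y|&\le C(1+|s|^{N-3})\sqrt\beta|z|\,(\sqrt\nu|s_y|+1)\\
&\le\tfrac12(1+s^{N-2})(\nu s_y^2+1)+C(1+s^{N-4})\beta z^2 .
\end{align*}
Put $\Theta_2=0$, and $\Theta_N=P_2+Z_2+Z_{N-2}$ for $N\ge4$. Then \eqref{I} gives
\begin{equation}\label{m1}
\frac d{dt}\Big(\int\eta-[A]\Big)+P_N+\int s^N\le C(1+\Theta_N).
\end{equation}

In \eqref{II} we use $z(G'(s)-G'(r))\ge c_0z^2(|r|+|s|)^{N-2}$, together with
\[
|b|\,|G'(r)-G'(s)|\le C(1+|s|)(|s|+|z|)^{N-1}\le\eps z^N+C_\eps(1+s^N).
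\]
Since $\beta\ge c_0$, for small $\eps$ we get
\begin{equation}\label{m2}
\frac d{dt}\Big(\int(r^N-s^N)+[G'(s)m]\Big)+c_0Z_N\le C\Big(1+P_N+\int s^N\Big).
\end{equation}

Add a large multiple of \eqref{m1} to \eqref{m2}. Let $F_N$ be the resulting
differentiated quantity plus a large constant. Then
\[
\int(r^N+s^N)\le F_N\le C\Big(1+\int s^N+Z_N\Big),\qquad
F_N'+c_0(F_N+P_N+Z_N)\le C(1+\Theta_N).
\]
Suppose that the integrals of $\Theta_N$ over time intervals of length at most one are
bounded. By Gronwall's inequality $F_N$ is then bounded, and so are the corresponding
integrals of $P_N+Z_N$. The lemma follows by induction on $N$, since $u=X-s$, $z=s-r$ and
$\nu u_y^2\le2\nu s_y^2+C$.
\end{proof}

\subsection{Pointwise lower bound of the velocity}

The next lemma is the main estimate of the paper. Let $T=\infty$, $0<\eps\le1$ and
$J=[t_0,t_0+1]$. For $k\ge0$, put
\[
a_k=\eps(1-2^{-k}),\qquad G_k(s)=(s-a_k)_+^4,
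\]
\[
U_k=\sup_{t\in J}\Big(\int G_k(s)+G_k'(s)m\big|_{y=0}\Big)
+\int_J\Big(\int G_k''(s)\nu s_y^2+G_k'(s)p\big|_{y=0}\Big)dt .
\]

\begin{Lemma}\label{dg}
There is $\delta_0>0$, depending on $\eps$ but not on $t_0$ or $\lambda$, with the
following property. Assume that $0\le\lambda'\le g$, and that either
\begin{itemize}
\item[(a)] $\kappa=0$ and $\lambda\le0$ on $J$, or
\item[(b)] $\kappa=1$, $\lambda\le L$ on $J$, and $\alpha>\gamma$.
\end{itemize}
Assume also that $b\le0$ on $[0,M]\times J$, that $s\le0$ and $r\le0$ at $t=t_0$, and that
$U_0\le\delta_0$. Then $s\le\eps$ and $r\le\eps$ on $[0,M]\times J$.
\end{Lemma}

\begin{proof}
By \eqref{sr}, $r_t\le\beta(s-r)$. It therefore suffices to prove $s\le\eps$, and this
follows if $U_k\to0$. In both cases (a) and (b),
\begin{equation}\label{bc}
s(M,t)\le0,\qquad s(0,t)\le L,\qquad0\le-b\le g+L\quad\text{on }\{s>0\}.
\end{equation}
Fix $k$ and write $U=U_k$. We may assume $U>0$. The notation $f_1\lesssim f_2$ means
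$f_1\le C2^{Ck}f_2$, where $C$ may depend on $\eps$ but not on $k$, $t_0$ or $\lambda$.
Double integrals are taken over $[0,M]\times J$. We choose
\[
\rho_*=U^{\frac1{2(1+\alpha)}} ,
\]
and we suppose for the moment that
\begin{equation}\label{small}
U_k\le C_1^{-1}2^{-C_1k}
\end{equation}
for a large constant $C_1$. By the definition of $U$,
\begin{equation}\label{cheb}
\sup_{t\in J}\int(1+s^4)\,\mathbf 1_{\{s>a_{k+1}\}}\lesssim U .
\end{equation}

\emph{Step 1. The density gradient on a level set.} Integrate \eqref{II} over $J$ with
$G=G_{k+1}$. The terms at $t=t_0$ and at $y=M$ vanish. The terms $\lambda'[G''(s)m]$ and
$bG'(r)$ are nonpositive. Using \eqref{coef}, \eqref{bc} and \eqref{cheb} for the
remaining terms, we obtain
\[
\iint\beta z\big(G_{k+1}'(s)-G_{k+1}'(s-z)\big)\lesssim U .
\]
The integrand is nonnegative. Where $s>a_{k+2}$, we have $G_{k+1}''\gtrsim1$ on the
half-line $[s-\eps2^{-k-3},\infty)$. There the integrand is
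$\gtrsim\beta\min\{z^2,|z|\}$. On the part where $|z|>1$, we interpolate between
$\beta|z|$ and $\beta z^N$ by H\"older's inequality and use Lemma \ref{moments}. This gives
\begin{equation}\label{bd}
\iint\beta z^2\,\mathbf 1_{\{s>a_{k+2}\}}\lesssim U^{1-\frac1{N-1}} .
\end{equation}
We fix an even $N\ge4$ with $\frac1{N-1}<\frac\theta{1+\alpha}$.

\emph{Step 2. The level set rarely contains dense gas.} Let $B$ be the set of $t\in J$ for
which there is a point $y_0$ with $s(y_0,t)>a_{k+2}$ and $\rho(y_0,t)\ge\rho_*$. Let
$t\in B$. By \eqref{bc}, there is a first point $y_1>y_0$ with $s(y_1,t)=a_{k+1}$. By
\eqref{cheb}, $y_1-y_0\lesssim U$. For $y\in[y_0,y_1]$, Lemma \ref{moments} gives
\[
|m(y,t)-m(y_0,t)|\le\|z\|_{L^2}(y_1-y_0)^{1/2}\lesssim U^{1/2}=\rho_*\cdot\rho_*^\alpha .
\]
By \eqref{small}, the left side is at most $\rho_*^\alpha/(2\alpha)$. Hence
$\nu\ge c_0\rho_*^{1+\alpha}=c_0U^{1/2}$ on $[y_0,y_1]$, and
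\[
1\lesssim(a_{k+2}-a_{k+1})^2\le(y_1-y_0)\int_{y_0}^{y_1}s_y^2\,dy
\lesssim U^{1/2}\int G_k''(s)\nu s_y^2 .
\]
Integrating over $B$, we find
\begin{equation}\label{bad}
|B|\lesssim U^{3/2}.
\end{equation}

\emph{Step 3. The truncated entropy.} We use \eqref{I} with $G=G_{k+3}$ and the above
$\rho_*$. By \eqref{small}, $h_*\le a_{k+3}-a_{k+2}$. Hence
\[
\Gamma_j\le CS^{4-j}\quad(0\le j\le3),\qquad\text{where }S=(s-a_{k+2})_+ .
\]
In particular the terms at $t=t_0$ and at $y=M$ vanish. The functions $G$, $G'$ and $G''$
are convex, so Jensen's inequality gives
\[
\eta\ge G(s),\quad\eta_s\ge G'(s),\quad\eta_{ss}\ge G''(s),\quad
A\ge G'(s)m,\quad Q\ge G'(s)p .
\]
Since $b\eta_s\le0$, it follows that $U_{k+3}\le2(I_1+\dots+I_5)$, where
\begin{gather*}
I_1=\iint\nu v\eta_{ss}|s_y|,\qquad I_2=\iint|v\eta_v|,\qquad
I_3=\iint|\eta_{sv}zu_y|,\\
I_4=\iint|Rs_y|,\qquad I_5=g\int_JA_s\big|_{y=0}\,dt .
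\end{gather*}
We have $\sup_J\int S^2\lesssim U$ and $\iint S^2\nu s_y^2\le U$. For $t\notin B$ we have
$\rho<\rho_*$ wherever $S>0$. Therefore
\[
I_1\le C\Big(\iint\rho^{\alpha-1}S^2\Big)^{1/2}\Big(\iint S^2\nu s_y^2\Big)^{1/2}
\lesssim\big(\rho_*^{\alpha-1}+|B|\big)^{1/2}U .
\]
By \eqref{etab}, $I_2\lesssim\rho_*^{2\theta}U$. By \eqref{etab}, \eqref{coef} and
\eqref{bd},
\[
I_3\le Ch_*\iint\sqrt\beta|z|\,S\,(\sqrt\nu|s_y|+1)
\lesssim\rho_*^\theta\,U^{1-\frac1{2(N-1)}}
=U^{1+\frac12\left(\frac\theta{1+\alpha}-\frac1{N-1}\right)} .
\]
Where $R\ne0$, we have $t\in B$ and $\nu\ge U^{1/2}$. By \eqref{bad},
\[
I_4\le CU^{-1/4}\Big(\int_B\!\int S^2\,dt\Big)^{1/2}\Big(\iint S^2\nu s_y^2\Big)^{1/2}
\lesssim U^{3/2}.
\]
Finally, $A_s\le CS^2m$. In case (a), $S=0$ at $y=0$, so $I_5=0$. In case (b) we use
$S\le L$ at $y=0$ for $t\in B$. For $t\notin B$ we use
$S^2m\lesssim\rho_*^{\alpha-\gamma}G_k'(s)p$. Thus
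\[
I_5\lesssim|B|+\rho_*^{\alpha-\gamma}U .
\]

\emph{Step 4. Iteration.} Enlarging $C_1$ if necessary, we have found
$\vartheta\in(0,1)$ such that \eqref{small} implies
\[
U_{k+3}\le C_12^{C_1k}U_k^{1+\vartheta}.
\]
Let $D=2^{3C_1/\vartheta}$, and choose $\delta_0\le C_1^{-1}$ with
$C_1\delta_0^\vartheta\le D^{-1}$. By induction on $j$, we have
$U_{3j}\le\delta_0D^{-j}$, and \eqref{small} holds for $k=3j$. Since $U_k$ is
nonincreasing, $U_k\to0$.
\end{proof}

Case (a) shows that gravity eventually removes all upward motion, even where the mass is
arbitrarily small.

\begin{Lemma}\label{down}
Let $\alpha\ge\gamma$ and $T=\infty$. Then
\[
K(t):=\max_{0\le y\le M}\max\{-u(y,t),-w(y,t)\}\to0\qquad\text{as }t\to\infty .
\]
\end{Lemma}

\begin{proof}
We first show that $\|u(t)\|_{L^2}\to0$. By \eqref{hydro}, $\nu$ is bounded below on
$[\delta,M]$ for large $t$. Since $u(M,t)=0$, Lemma \ref{energy} gives
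$\int_t^{t+1}\!\int_\delta^Mu^2\,dy\,dt'\to0$. By Lemma \ref{moments},
$\int_0^\delta u^2\,dy\le C\delta^{1/2}$. Hence $\int_t^{t+1}\!\int u^2\,dt'\to0$. By
\eqref{en}, \eqref{slow} and $X_t=u$, the oscillation of $\int u^2$ on $[t,t+1]$ also tends
to zero. This proves the claim.

Combining it with Lemmas \ref{energy} and \ref{moments} and the Cauchy-Schwarz inequality,
we get
\begin{equation}\label{u4}
\sup_{J}\int u^4+\iint u^2\nu u_y^2\to0\qquad\text{as }t_0\to\infty .
\end{equation}
Fix $0<\eps\le\min\{1,g/2\}$. Take $\kappa=0$ and
\[
\lambda(t)=-\max\{K(t_0),2\eps\}+2\eps(t-t_0).
\]
Then $\lambda\le0$ on $J$, $b=2\eps-g\le0$, and $s,r\le0$ at $t=t_0$. Since $s_+\le|u|$,
\eqref{u4} shows that $U_0\le\delta_0$ for all large $t_0$, whatever the size of $K(t_0)$.
By Lemma \ref{dg}, $K\le\eps-\lambda$ on $J$. In particular,
\[
\sup_JK\le\max\{K(t_0),2\eps\}+\eps,\qquad K(t_0+1)\le\max\{K(t_0),2\eps\}-\eps .
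\]
Iterating, we obtain $K(t)\le3\eps$ for all large $t$. Finally $K\ge0$, because
$u(0,t)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first record the local theory.

\begin{Lemma}\label{local}
Under \eqref{data} and \eqref{comp}, problem \eqref{ns}--\eqref{ibc} has a unique
classical solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\rho$ is not
bounded away from zero on $[0,L]\times[0,T^*)$.
\end{Lemma}

\begin{proof}
Local existence and uniqueness are standard. One substitutes $v=v_0+\int_0^tu_y\,dt'$ in
\eqref{lag} and applies the contraction principle, using the Schauder estimates for the
linear Dirichlet problem \cite[Chapter IV]{LSU}.

Suppose that $T^*<\infty$ and $\rho\ge c_0$. By Lemmas \ref{upper} and \ref{max}, the
functions $u$, $w$ and $v_y$ are bounded. Since $v_t=u_y$, averaging over intervals of
length $|t-t'|^{1/2}$ shows that $v$ is $\frac12$-H\"older continuous in $t$. The equation
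\[
u_t=\nu u_{yy}+\nu_yu_y-p_y+g
\]
thus has a positive, uniformly continuous leading coefficient and bounded lower order
coefficients. The $W^{2,1}_q$ estimates of \cite[Chapter IV]{LSU}, with $q$ large, bound
$u$ and $u_y$ in $C^{\sigma,\sigma/2}$ up to $T^*$. By \eqref{w}, $w$ is Lipschitz, so
$v_y=(u-w)/\nu$ is bounded in $C^{\sigma,\sigma/2}$. The Schauder estimates now bound $u$
in $C^{2+\sigma,1+\sigma/2}$, and \eqref{w} bounds $w(t)$ in $C^{1+\sigma}$. Hence the
solution has a limit at $T^*$ that satisfies \eqref{data} and \eqref{comp}. It can be
continued, a contradiction.
\end{proof}

The following barrier argument will be used when $\alpha\le\gamma$.

\begin{Lemma}\label{barrier}
Let $\alpha>1$ and $\ell=L-H>0$. There is no global classical solution such that, for some
$\delta,c_0>0$, we have $w\ge3c_0$ for $0\le y\le\delta$ and all large $t$.
\end{Lemma}

\begin{proof}
Suppose that there is one. Since $\alpha>1$, the function
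$Y(y)=\int_0^y(\alpha c_0\xi)^{-1/\alpha}d\xi$ is finite. Decrease $\delta$ so that
$Y(\delta)<\ell/4$. By \eqref{gap}, we can choose $t_0$ such that $X(\delta,t)>\ell/2$ and
$w\ge3c_0$ on $[0,\delta]$ for $t\ge t_0$. Let $t_1=t_0+\ell/(2c_0)$, and define
\[
\underline X(y,t)=Y(y)-\frac\ell4+c_0(t-t_0)\qquad\text{on }[0,\delta]\times[t_0,t_1].
\]
We have $\underline X<X$ at $t=t_0$ and at $y=\delta$, while
$\underline X(0,t_1)>0=X(0,t_1)$. So there is a first point of contact.

This point is not at $y=0$, because $Y'(0+)=\infty$ and $X_y$ is finite. At an interior
point of contact,
\[
v=X_y=Y',\qquad X_{yy}\ge Y'',\qquad X_t\le c_0 .
\]
Differentiating $(Y')^{-\alpha}/\alpha=c_0y$ gives $-(Y')^{-1-\alpha}Y''=c_0$. Hence
$z=-\nu X_{yy}\le c_0$ at this point. Then $X_t=w-z\ge2c_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound of the density is Lemma \ref{upper}.

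(1) Let $\alpha\le1$, and suppose that $T^*<\infty$. Since $\alpha<\gamma$, Lemma
\ref{max} gives $|m_y|\le C(T^*)$. For every $y_0\in[0,M]$ and $t<T^*$,
\[
L=\int(\alpha m)^{-1/\alpha}\ge
\alpha^{-1/\alpha}\int_0^M\big(m(y_0,t)+C(T^*)|y-y_0|\big)^{-1/\alpha}dy .
\]
The right side tends to infinity as $m(y_0,t)\to0$, uniformly in $y_0$. So $\rho$ is
bounded away from zero, which contradicts Lemma \ref{local}.

(2) Let $\alpha>1$ and $\ell=L-H>0$. Suppose that $T^*=\infty$.

\emph{Case $\alpha<\gamma$.} Lemma \ref{oleinik}(2) contradicts Lemma \ref{barrier}.

\emph{Case $\alpha=\gamma$.} Here $\beta=\gamma$, and \eqref{w} gives
$w_t+\gamma w\ge g-\gamma K(t)$. By Lemma \ref{down},
$\liminf_{t\to\infty}\min_yw\ge g/\gamma$. This again contradicts Lemma \ref{barrier}.

\emph{Case $\alpha>\gamma$.} Let $\eps=\frac14\min\{1,g,\ell\}$. By Lemma \ref{down}, we
may take $t_0$ so large that $K(t)\le\eps$ for $t\ge t_0$. We apply Lemma \ref{dg}(b) with
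\[
\kappa=1,\qquad\lambda(t)=-\eps+3\eps(t-t_0).
\]
Indeed, $0\le\lambda'\le g$, and on $J$ we have $\lambda\le2\eps\le L$ and
$b=3\eps-g-u\le0$. Also $s,r\le0$ at $t=t_0$.

It remains to check that $U_0$ is small. We have $s\le3\eps-X\le\frac34\ell-X$. So $s$ is
bounded above, and by \eqref{gap} the measure of $\{y:s(y,t)>0\}$ tends to zero as
$t_0\to\infty$, uniformly for $t\in J$. Moreover $\nu s_y^2\le2\nu u_y^2+C$, and
$\iint\nu u_y^2\to0$ by Lemma \ref{energy}. The terms at $y=0$ tend to zero because
$\rho(0,t)\to0$. Hence $U_0\le\delta_0$ for large $t_0$.

Lemma \ref{dg} now gives $s\le\eps$ on $[0,M]\times J$. But $u=X=0$ at $y=0$, and so
\[
s(0,t_0+1)=\lambda(t_0+1)=2\eps .
\]
This is a contradiction.

Thus $T^*<\infty$ in all cases. The function $m(t)$ is bounded in $H^1(0,M)$ on
$[0,T^*)$, by Lemma \ref{max} if $\alpha\le\gamma$ and by Lemma \ref{moments} if
$\alpha\ge\gamma$. By Lemmas \ref{energy} and \ref{upper}, $m_t\in L^2((0,M)\times(0,T^*))$.
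Therefore $m(t)$, and with it $\rho(t)$, converges uniformly as $t\to T^*$. By Lemma
\ref{local} the limit has a zero. If $\alpha\le\gamma$, Lemma \ref{oleinik}(1) shows that
the limit is positive for $0<y<M$.
\end{proof}

\end{document}
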